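\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}

\title{Distal and wild theories with o-minimal open core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an o-minimal theory $T$ and an arbitrary theory $T'$, we construct an extension $T^*$ of $T$ that has open core $T$, interprets $T'$, and inherits both NIP and distality from $T'$. No group structure is required. We also show that a model of $T'$ can be defined, rather than interpreted, in an extension with open core $T$ exactly when $T'$ eliminates $\exists^\infty$. The analogue over the real line follows from a theorem of independent interest: every expansion of $(\R,<,+)$ with o-minimal open core eliminates $\exists^\infty$.
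\end{abstract}

\maketitle

\section{Introduction}

Let $\Cal M$ expand a dense linear order without endpoints. Following Miller and Speissegger \cite{MS}, the \textbf{open core} of $\Cal M$ is the reduct generated by its definable open sets of all arities. If $T^*$ extends an $\Cal L$-theory $T$, we call $T$ an \textbf{open core of $T^*$} if the open core of each model of $T^*$ is interdefinable with its $\Cal L$-reduct. Hieronymi, Nell and Walsberg \cite[Theorem A]{HNW} proved that for every o-minimal theory $T$ of densely ordered groups and every theory $T'$, some $T^*$ with open core $T$ interprets a model of $T'$. Their $T^*$ inherits NIP and strong dependence from $T'$. We address the following question:
\begin{center}
\emph{How tame can $T^*$ be kept, and when can it define a model of $T'$?}
\end{center}
The construction in \cite{HNW} rests on a dense independent set, a standard source of non-distality \cite{HN}. A different construction preserves distality and needs no group.

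\begin{thmA}
Let $T$ be a complete o-minimal theory extending the theory of dense linear orders without endpoints, and let $T'$ be a complete theory. Then $T$ has a complete extension $T^*$ such that
\begin{enumerate}
\item every model of $T^*$ interprets a model of $T'$, which is stably embedded and acquires no new structure,
\item $T$ is an open core of $T^*$,
\item $T^*$ is NIP if $T'$ is NIP,
\item $T^*$ is distal if $T'$ is distal.
\end{enumerate}
\end{thmA}

\noindent The real version \cite[Theorem B]{HNW} concerns expansions of $(\R,<,+)$ in languages of cardinality less than the continuum $\cc$. This excludes $\R_{\mathrm{an}}$, the real field with all restricted analytic functions. It turns out that the restriction is unnecessary for the interpretation, but cannot be dropped from the tameness statements.

\begin{thmB}
Let $\Cal R$ be an o-minimal expansion of $(\R,<)$ in a language $\Cal L$.
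\begin{enumerate}
\item There is one expansion of $\Cal R$ with open core $\Cal R$ that interprets every structure of cardinality at most $\cc$, in any language.
\item Suppose $|\Cal L|<\cc$, and let $\Cal N$ be a structure whose universe and language have cardinality at most $\cc$. Then $\Cal R$ has an expansion with open core $\Cal R$ that interprets $\Cal N$, is NIP if $\Cal N$ is, and is distal if $\Cal N$ is.
\item Every NIP expansion of $\R_{\mathrm{an}}$ with o-minimal open core is o-minimal. In particular it interprets no model of the distal, strongly dependent theory of $(\Z,<)$.
\end{enumerate}
\end{thmB}

\noindent By \cite[Proposition 5.1]{HNW}, no infinite discrete order is definable in an expansion of $(\R,<,+)$ with o-minimal open core. We determine exactly which theories have definable models.

\begin{thmC}
Let $T'$ be a complete theory.
\begin{enumerate}
\item Let $T$ be as in Theorem A. Some complete extension of $T$ with open core $T$ defines a model of $T'$ if and only if $T'$ eliminates $\exists^\infty$.
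\item Let $\Cal R$ be any o-minimal expansion of $(\R,<,+)$ and let $|T'|\leq\cc$. Some expansion of $\Cal R$ with open core $\Cal R$ defines a model of $T'$ if and only if $T'$ eliminates $\exists^\infty$.
\end{enumerate}
\end{thmC}

\noindent Necessity in (1) is a compactness argument. In (2) the hypothesis concerns a single structure, and we need the following converse to a theorem of Dolich, Miller and Steinhorn \cite[Theorem A]{DMS}.

\begin{thmD}
An expansion of $(\R,<,+)$ has o-minimal open core if and only if it eliminates $\exists^\infty$.
\end{thmD}

\noindent Hence, by \cite[Theorem A]{DMS}, if an expansion of $(\R,<,+)$ has o-minimal open core, then so does every model of its theory. This should be compared with Block Gorman and Elbaz Saban \cite{BE}, who show that the corresponding statement fails for expansions of $(\Q,<)$.\newline

\noindent To outline the proof of Theorem A, let $T$ be the theory of the real field and let $N$ be a countable model of $T'$. Choose $\pi:\Q\to N$ with dense fibers. Let $V=\bigoplus_{\gamma\in\Q}\R e_\gamma$, ordered by leading coefficients, and let $v(u)$ be the largest index occurring in $u$. We add a generic derivation $d:\R\to V$ and recover $N$ through $x\mapsto\pi(v(dx))$. Coefficients of vectors can be differentiated again, so terms nest indefinitely. Nevertheless a single element produces only countably many independent coefficients over any base, and this gives NIP and distality.

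The closest earlier constructions are the generic derivations of Fornasiero and Kaplan \cite{FK}, which give distal expansions of o-minimal fields with the same open core, and the distal Hamel spaces of Gehret and Nell \cite{GN}. We borrow the compatibility condition and the genericity axiom from the former, and the use of an auxiliary valued order from the latter. For a general $T$, partial derivatives come from the trichotomy theorem \cite{PS}.\newline

\noindent We do not claim that our $T^*$ inherits strong dependence. The last theorem shows that no expansion of the theories built in \cite{HNW} is both distal and strongly dependent. It also answers negatively the question of Gehret and Nell \cite[Section 7]{GN} whether $(\R,<,+,H)$, for a dense Hamel basis $H$, has a strongly dependent distal expansion.

\begin{thmE}
A distal theory that defines an abelian group and an infinite $\Z$-linearly independent subset of it is not strongly dependent.
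\end{thmE}

\subsection*{Open questions}
\textbf{1.} Can $T^*$ be chosen to inherit distality and strong dependence simultaneously? We do not even know whether every strongly dependent distal expansion of the real field is o-minimal.

\noindent\textbf{2.} Does o-minimal open core imply elimination of $\exists^\infty$ for expansions of non-archimedean ordered groups?

\subsection*{Notation}
Definable means definable with parameters, and interdefinable structures are identified. We count $|\Cal L|$ as at least $\aleph_0$. Saturated means $\kappa$-saturated for a large $\kappa$, and small means of cardinality less than $\kappa$. The terms $\dcl$, independent, basis and rank refer to the o-minimal theory $T$. We use the basic theory of o-minimality \cite{vdD} and of NIP \cite{Si} freely.

\section{The construction}\label{sec:con}

Fix $T$ and $T'$ as in Theorem A, in languages $\Cal L$ and $\Cal L'$. We may assume that $\Cal L'$ is relational, and that $\Cal L$ has constants for all elements of a model $M_0\models T$ with $|M_0|\leq|\Cal L|$.

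\subsection{Partial derivatives}
A \textbf{group-interval} is an interval $[-p,p]$, $p>0$, of a divisible ordered abelian group, with its partial addition.

\begin{fact}[{\cite[Theorems 1.1 and 1.2, Lemma 2.3]{PS}}]\label{fact:PS}
Let $M$ be o-minimal.
\begin{enumerate}
\item If $M$ defines a continuous function $J\times J\to M$ that is strictly monotone in each variable, with $J$ an open interval, then some closed interval of $M$ carries a definable group-interval.
\item Let $M$ be $\aleph_1$-saturated and $I$ an $\emptyset$-definable group-interval. Either a subinterval of $I$ is the underlying ordered set of a definable real closed field, or $I$ can be identified with an interval in an ordered vector space over an ordered division ring $D$ so that all $\emptyset$-definable subsets of all $I^n$ are semilinear.
\item If $I$ is a closed interval, every definable subset of $I^n$ is definable with parameters from $I$.
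\end{enumerate}
\end{fact}

\begin{lem}\label{lem:calc}
There are an $\emptyset$-definable infinite interval $R$, an ordered division ring $K$, and, for each $\emptyset$-definable $f:R^n\to R$, an $\emptyset$-definable open set $U_f\subseteq R^n$ and maps $\partial_1f,\dots,\partial_nf:U_f\to K$, such that the following hold in every model of $T$.
\begin{itemize}
\item[(R1)] Either $K$ is an $\emptyset$-definable real closed field on $R$ and the $\partial_if$ are $\emptyset$-definable (the \textbf{field case}), or $K$ is fixed, $|K|\leq|\Cal L|$, and each $\partial_if$ takes finitely many values, each on an $\emptyset$-definable set (the \textbf{linear case}).
\item[(R2)] Every $A$-definable subset of $R^n$ is definable over $\dcl(A)\cap R$.
\item[(R3)] $U_f$ contains all independent tuples, and $\partial_if(a)$ depends only on the germ of $f$ at $a$. Constants and coordinate functions have their usual partial derivatives.
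\item[(R4)] If $g=(g_1,\dots,g_n)$, $a\in\bigcap_iU_{g_i}$ and $g(a)\in U_f$, then $a\in U_{f\circ g}$ and $\partial_j(f\circ g)(a)=\sum_i\partial_if(g(a))\,\partial_jg_i(a)$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $M_0$ defines a group-interval $I$. If a subinterval of $I$ carries a definable real closed field in some model, then one does in $M_0$. Let $R=K$ be this field, let $U_f$ be the set of points near which $f$ is $C^1$, and take the usual derivatives.

Otherwise let $R=I$ and apply Fact \ref{fact:PS}(2) in a saturated model. Let $U_f$ be the set of interior points near which $f$ is affine, let the $\partial_if$ be its slopes, and let $K\subseteq D$ be generated by all slopes that occur. Each $f$ has finitely many slopes. Write $a\sim b$ if $f(a+t)-f(a)=f(b+t)-f(b)$ for all small $t$. Then $U_f$ consists of the interior points $a$ such that $f$ is continuous near $a$ and all nearby points are $\sim$-related to $a$. On $U_f$ the relation $\sim$ is equality of slopes. So $U_f$ is $\emptyset$-definable, and so is each of its finitely many classes, since it meets $M_0^n$.

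In both situations (R3) and (R4) are clear. By Fact \ref{fact:PS}(3), an $A$-definable subset of $R^n$ is a fiber $X_c$ of an $\emptyset$-definable family, with $c\in R^m$. The set of suitable $c$ is $A$-definable. Choosing midpoints coordinate by coordinate gives such a $c$ in $\dcl(A)$, which proves (R2).

Finally suppose that $M_0$ defines no group-interval. Then no model defines a function as in Fact \ref{fact:PS}(1). Put $R=M$ and $K=\Q$. Near an independent tuple, $f$ is continuous and, in each variable, constant or strictly monotone. Suppose it is strictly monotone in two variables. Fixing the others gives a function $F(x,y)$, a level set of which contains the graph of a continuous strictly monotone $h$ on an interval. Then $F(x,h(y))$ is a function as in Fact \ref{fact:PS}(1), a contradiction. So let $U_f$ be the set of points near which $f$ is constant or is a continuous strictly monotone function of a single coordinate $x_i$. In the latter case put $\partial_if=1$, and let all other partial derivatives be $0$. Then (R1)--(R4) are immediate.
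\end{proof}

\noindent Let $V$ be a left $K$-vector space. A map $d:R\to V$ is a \textbf{derivation} if
\[
d(f(a))=\sum_i\partial_if(a)\,da_i\qquad\text{for all $\emptyset$-definable $f$ and all $a\in U_f$.}
\]
By (R1) this is a first-order condition.

\begin{lem}\label{lem:der}
Every map from a basis of $R$ to $V$ extends to a derivation.
\end{lem}
\begin{proof}
Use the displayed formula as a definition when $a$ is a tuple of distinct basis elements. Dummy variables do not affect it, and two $\emptyset$-definable functions that agree at an independent tuple agree near it. So $d$ is well defined by (R3). For arbitrary $a\in U_f$, write $a=g(c)$ with $c$ a tuple of distinct basis elements and apply (R4).
\end{proof}

\subsection{The base theory}
Let $T_0$ be the theory with sorts $M,V,\Gamma,N$ expressing:
\begin{itemize}
\item[(T1)] $M\models T$ and $N\models T'$,
\item[(T2)] $\Gamma$ is a dense linear order without endpoints, and every fiber of $\pi:\Gamma\to N$ is dense,
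\item[(T3)] $V$ is an ordered left $K$-vector space, $v:V\setminus\{0\}\to\Gamma$ is onto, $v(\lambda u)=v(u)$ for $\lambda\in K^\times$, and $v(u)\leq v(w)$ whenever $0<u\leq w$,
\item[(T4)] in the field case, $V_{\leq\gamma}/V_{<\gamma}$ is one-dimensional for each $\gamma\in\Gamma$.
\end{itemize}
Here $v(0)=-\infty$, and $V_{\leq\gamma}$ and $V_{<\gamma}$ are the convex subspaces given by $v(u)\leq\gamma$ and $v(u)<\gamma$. In the field case $V$ is a Hahn space, as in \cite{AD}. In that case, if $w\neq0$ and $v(u)\leq v(w)$, let $u:w$ be the unique $\lambda\in K$ with $v(u-\lambda w)<v(w)$. Otherwise put $u:w=0$. Call the resulting language $\Cal L_0$.

A \textbf{substructure} $A=(M_A,V_A,\Gamma_A,N_A)$ is required to have $M_A=\dcl(M_A)$ and to be closed under the vector space operations, $v$, $\pi$ and ratios. We write $R_A=M_A\cap R$. We put $K_A=R_A$ in the field case and $K_A=K$ in the linear case. Isomorphisms are required to be $\Cal L$-elementary on $M_A$ and $\Cal L'$-elementary on $N_A$. The substructure generated by $A$ and $C$ is $A\langle C\rangle$.

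\begin{defn}
An element $b$ is \textbf{simple} over $A$ in each of the following cases. We list its \textbf{data} alongside.
\begin{itemize}
\item[(I)] $b\in N$. The data are its $\Cal L'$-type over $N_A$.
\item[(II)] $b\in\Gamma$ and $\pi(b)\in N_A$. The data are $\pi(b)$ and the cut of $b$ in $\Gamma_A$.
\item[(III)] $b\in M$. The data are the cut of $b$ in $M_A$.
\item[(IV)] $b\in V$, and for all $w,w'\in V_A$ we have $v(b-w)\in\Gamma_A\cup\{-\infty\}$ and, in the field case, $(b-w):w'\in K_A$. The data are the sign and the value of $b-w$ for each $w\in V_A$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:simple}
Let $\iota:A\to A'$ be an isomorphism between small substructures of saturated models of $T_0$, and let $b$ be simple over $A$. The image under $\iota$ of the data of $b$ is realized. For each realization $b'$, the map $\iota$ extends to an isomorphism $A\langle b\rangle\to A'\langle b'\rangle$ sending $b$ to $b'$. Moreover $M_{A\langle b\rangle}$ is $\dcl(M_Ab)$ in Case (III) and is $M_A$ in the other cases.
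\end{lem}
\begin{proof}
Assume $b\notin A$. In Cases (I) and (II) we have $A\langle b\rangle=A\cup\{b\}$, and the claim follows from saturation and (T2).

\noindent\textbf{Case (III).} By o-minimality $\iota$ extends to an $\Cal L$-elementary map on $M_B=\dcl(M_Ab)$. In the linear case we are done. In the field case let $V_B$ be the $K_B$-span of $V_A$. Every finite-dimensional $K_A$-subspace of $V_A$ has a basis $e_1,\dots,e_k$ with distinct values. Indeed, given such vectors and a further vector $u$, replace $u$ by $u-(u:e_i)e_i$ for as long as $v(u)=v(e_i)$ for some $i$. The $e_i$ remain linearly independent over $K$. The value and sign of $\sum\lambda_ie_i$, and the ratio of two such sums, are read off from the nonzero terms of largest value. So $(M_B,V_B,\Gamma_A,N_A)$ is a substructure, and $\sum\lambda_ie_i\mapsto\sum\iota(\lambda_i)\iota(e_i)$ gives the required extension.

\noindent\textbf{Case (IV).} We check that replacing $V_A$ by $V_A+K_Ab$ gives a substructure. Only ratios need attention. Let $z,z'$ in this space have the same value $\gamma\in\Gamma$. If $\gamma=v(w')$ with $w'\in V_A$, then $z:z'=(z:w')/(z':w')\in K_A$. If $\gamma\notin v(V_A)$, write $z=\lambda(b-w)$ and $z'=\lambda'(b-w'')$ with $w,w''\in V_A$. Then $v(w-w'')<\gamma$, so $z:z'=\lambda/\lambda'$.

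For any realization $b'$, the map $w+\lambda b\mapsto\iota(w)+\iota(\lambda)b'$ preserves signs and values. It therefore preserves ratios, which are defined in terms of values.

It remains to realize the data for finitely many $w_1,\dots,w_k\in V_A$. Let $\gamma$ be the least of the $v(b-w_i)$. After a translation we may assume that it is attained at $w_1=0$. The conditions for those $w_i$ with $v(w_i)>\gamma$ follow from $v(b)=\gamma$. The others say that the class of $b$ in $V_{\leq\gamma}/V_{<\gamma}$ lies in a specified gap between the classes of the $w_i$. The classes of the $\iota(w_i)$ are ordered in the same way, and they lie in a nonzero ordered vector space. So the corresponding gap is nonempty.
\end{proof}

\begin{lem}\label{lem:chain}
For every substructure $A$ and element $b$ there is a countable sequence $(b_\alpha)_{\alpha\leq\rho}$ of elements $\Cal L_0$-definable over $Ab$ such that $b_\rho=b$ and each $b_\alpha$ is simple over $A\langle b_{<\alpha}\rangle$.
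\end{lem}
\begin{proof}
Elements of $M$ and $N$ are simple, and for $b\in\Gamma$ we use $(\pi(b),b)$. Let $b\in V$.

In the field case put $A_0=A$. If some $\lambda_n=(b-w_n):w_n'$ with $w_n,w_n'\in V_{A_n}$ lies outside $K_{A_n}$, put $A_{n+1}=A_n\langle\lambda_n\rangle$. Otherwise put $A_{n+1}=A_n$. Suppose $w,w'\in V_{A_n}$ and $(b-w):w'\notin K_{A_n}$. Then $v(b-w)=v(w')$, and this is the least element of $v(b-V_{A_n})$. For if $v(b-w'')<v(w')$ with $w''\in V_{A_n}$, then $(b-w):w'=(w''-w):w'\in K_{A_n}$. The same applies to $w_n,w_n'$, so $v(w')=v(w_n')$ and
\[
(b-w):w'=\lambda_n\cdot(w_n':w')+\big((w_n-w):w'\big)\in K_{A_{n+1}}.
\]
Thus $B=\bigcup_nA_n$ satisfies the ratio condition in (IV). In the linear case put $B=A$.

At most one value $\gamma=v(b-w)$ with $w\in V_B$ lies outside $v(V_B)$, because the larger of two such values would be the value of an element of $V_B$. If there is one, adjoin $\pi(\gamma)$ and then $\gamma$. This changes neither $M_B$ nor $V_B$, and now $b$ is simple.
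\end{proof}

\noindent By these lemmas the isomorphisms between small substructures form a back-and-forth system. Compactness gives the following.

\begin{cor}\label{cor:base}
Isomorphisms between small substructures are $\Cal L_0$-elementary, and $T_0$ is complete. For a small substructure $A$:
\begin{enumerate}
\item every subset of $M^n$ that is $\Cal L_0$-definable over $A$ is $\Cal L$-definable over $M_A$,
\item if $C$ is countable, then $M_{A\langle C\rangle}$ has countable rank over $M_A$.
\end{enumerate}
\end{cor}

\subsection{Back-and-forth system}
Let $\Cal L^*=\Cal L_0\cup\{d\}$, and let $T^*$ extend $T_0$ by:
\begin{itemize}
\item[(T5)] $d:R\to V$ is a derivation,
\item[(T6)] if $X\subseteq R^n\times V^n$ is $\Cal L_0$-definable and its projection to $R^n$ has nonempty interior, then $(a,da)\in X$ for some $a\in R^n$.
\end{itemize}
By (T6) the map $d$ is onto. So $V$, $\Gamma$ and $N$ are quotients of $\emptyset$-definable subsets of $M$, and we also regard $T^*$ as the one-sorted theory of the structure induced on $M$.

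\begin{prop}\label{prop:exist}
Let $M\models T$ and $N\models T'$. Suppose that $M$ and all its open intervals have cardinality $\mu>|\Cal L|$, and that $|N|,|\Cal L'|\leq\mu$. Then $M$ expands to a model of $T^*$ with last sort $N$. In particular $T^*$ is consistent.
\end{prop}
\begin{proof}
Choose $\Gamma$ and $\pi$ as in (T2) with $|\Gamma|\leq\mu$. Let $V=\bigoplus_{\gamma\in\Gamma}Ke_\gamma$, ordered by leading coefficients, and let $v(u)$ be the largest index occurring in $u$. This is a model of $T_0$. List the sets in (T6) as $(X_\alpha)_{\alpha<\mu}$. Recursively choose $(a_\alpha,u_\alpha)\in X_\alpha$ with $a_\alpha$ independent over all earlier $a_\beta$. This is possible since their definable closure has cardinality less than $\mu$. By Lemma \ref{lem:der} there is a derivation with $da_\alpha=u_\alpha$ for all $\alpha$.
\end{proof}

\noindent A substructure $A$ is \textbf{closed} if $d(R_A)\subseteq V_A$.

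\begin{lem}\label{lem:commute}
Let $A\subseteq B$ be closed and let $e$ be a basis of $R_B$ over $R_A$. An $\Cal L_0$-elementary map $\iota$ on $B$ that commutes with $d$ on $R_A$ and on $e$ commutes with $d$ on $R_B$.
\end{lem}
\begin{proof}
Each element of $R_B$ is $f(c)$ for an $\emptyset$-definable $f$ and an independent tuple $c$ from $R_Ae$. By (R1),
$\iota(df(c))=\sum_i\partial_if(\iota c)\,d(\iota c_i)=d(\iota f(c))$.
\end{proof}

\begin{prop}\label{prop:qe}
Let $\iota:A\to A'$ be an isomorphism between small closed substructures of saturated models of $T^*$. If $\iota$ commutes with $d$, then it is $\Cal L^*$-elementary.
\end{prop}
\begin{proof}
It suffices to extend $\iota$ to a map of the same kind on any small closed $B\supseteq A$. Let $e$ be a basis of $R_B$ over $R_A$. By (R2) it is independent over $M_A$. Consider a formula $\psi(x,y)\in\tp_{\Cal L_0}(e,de|A)$, with $x$ ranging over $R^n$ and $y$ over $V^n$. By Corollary \ref{cor:base}(1), the set defined by $\exists y\,\psi$ is $\Cal L$-definable over $M_A$. It contains a tuple independent over $M_A$, so it has nonempty interior. Since $\iota$ is $\Cal L_0$-elementary, the same holds for $\iota\psi$. By (T6) and saturation, $\iota\tp_{\Cal L_0}(e,de|A)$ has a realization of the form $(e',de')$. Extend $\iota$ accordingly, then extend it to an $\Cal L_0$-elementary map on $B$, and apply Lemma \ref{lem:commute}.
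\end{proof}

\noindent The substructure generated by $\emptyset$ is closed, with $d=0$ on it. Hence $T^*$ is complete. If $A$ is closed and $\nu$ is a tuple from $N$, then $A\cup\nu$ is closed. So the $\Cal L'$-type of $\nu$ over $N_A$ determines its $\Cal L^*$-type over $A$. This proves statement (1) of Theorem A.

\subsection{Open core}
The next argument follows the method of Boxall and Hieronymi \cite{BH}.

\begin{thm}\label{thm:core}
$T$ is an open core of $T^*$.
\end{thm}
\begin{proof}
Cells are locally closed, so every $\Cal L$-definable set is definable in the open core. For the converse we may work in a saturated model. Let $X\subseteq M^n$ be open and definable over a small closed $A$.

Let $c$ be a finite tuple from $M$ and $e$ a basis of $\dcl(M_Ac)\cap R$ over $R_A$. Call $(c,e)$ \emph{flat} if $de=0$. In this case $A\langle c\rangle$ is closed. By Lemmas \ref{lem:simple} and \ref{lem:commute} and Proposition \ref{prop:qe}, flat pairs with the same $\Cal L$-type over $M_A$ have the same $\Cal L^*$-type over $A$.

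Suppose that $c$ is independent over a small set $S$ with $M_A\subseteq S\subseteq M$. By (R2), $e$ is independent over $M_A$, and hence over $S$. By (T6) and saturation, $\tp_{\Cal L}(e|S)$ has a realization on which $d$ vanishes. So $\tp_{\Cal L}(c,e|S)$ is realized by a flat pair.

Now let $x\in X$ and let $x'$ have the same $\Cal L$-type over $M_A$. Take an open box $Q$ with $x\in Q\subseteq X$. Let $S$ consist of $M_A$, $x$ and the endpoints of $Q$. Choose $c\in M^{2n}$ independent over $S$ such that the box $Q_c$ with endpoints $c$ satisfies $x\in Q_c\subseteq Q$. By the previous paragraph we may assume that $c$ belongs to a flat pair $(c,e)$. Choose $(c',e')$ with
\[
\tp_{\Cal L}(c',e',x'|M_A)=\tp_{\Cal L}(c,e,x|M_A).
\]
As $c'$ is independent over $M_Ax'$, we may assume that $(c',e')$ is flat as well. Then $x'\in Q_{c'}\subseteq X$. So $X$ is a union of $\Cal L$-types over $M_A$, and it is $\Cal L$-definable by compactness.
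\end{proof}

\section{Preservation of NIP and distality}

Let $I$ be a dense linear order without endpoints, with a distinguished element $0$. Consider an indiscernible sequence $(c_i)_{i\in I}$ and a finite tuple $b$ such that $(c_i)_{i\neq0}$ is indiscernible over $b$. A theory is \textbf{distal} if in this situation $(c_i)_{i\in I}$ is always indiscernible over $b$. A formula $\theta(y;z)$ is \textbf{distal} if in this situation the truth value of $\theta(b;c_i)$ never depends on $i\in I$. The choice of $I$ is immaterial, and distal theories are NIP; see \cite{Si-distal} and \cite[Section 2]{GN}. For a theory it suffices to consider single elements $b$, since the entries of a tuple can be appended to the $c_i$ one at a time.

We use a criterion in the spirit of \cite[Theorem 2.1]{HN} that allows countably many steps. Work in a saturated model of a complete theory $\tilde T$, and let $\Delta$ be a set of formulas $\theta(y;z)$ closed under negation.

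\begin{defn}
A countable tuple $b$ is \textbf{$\Delta$-controlled} over $A$ if there is a countable $A_0\subseteq A$ such that $\tp(b|A)$ is implied by $\tp(b|A_0)$ together with those formulas $\theta(y;c)$ that hold of subtuples of $b$, where $\theta\in\Delta$ and $c$ is definable over $A$.
\end{defn}

\begin{lem}\label{lem:crit}
Suppose that for every small $A$ and element $b$ there is a countable sequence $(b_\alpha)_{\alpha\leq\rho}$ of countable tuples definable over $Ab$, such that $b$ occurs in $b_\rho$ and each $b_\alpha$ is $\Delta$-controlled over $Ab_{<\alpha}$. If all formulas in $\Delta$ are NIP, then $\tilde T$ is NIP. If they are all distal, then $\tilde T$ is distal.
\end{lem}
\begin{proof}
Both parts use the following claim.

\emph{Claim.} Let $(a_i)_{i\in J}$ be indiscernible over $C$, with $J$ dense and without endpoints. Let $J'$ be $J$ or $J$ minus a point. Let $b'$ be $\Delta$-controlled over $C\cup\{a_i:i\in J'\}$, with $A_0\subseteq C$. Suppose that for each $\theta\in\Delta$ and each $C$-definable partial function $g$, the truth value of $\theta(b';g(a_{\bar\jmath}))$ is the same for all increasing tuples $\bar\jmath$ from $J$. Then $(a_i)_{i\in J}$ is indiscernible over $Cb'$.

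To see this, let $\varphi(b';a_{\bar\imath})$ hold, with $\varphi$ over $C$ and $\bar\imath$ increasing from $J'$. Then $\varphi(y;a_{\bar\imath})$ is implied by a formula $\chi(y)\wedge\bigwedge_l\theta_l(y;g_l(a_{\bar\jmath}))$ true of $b'$, where $\chi$ is over $C$, $\theta_l\in\Delta$, and $\bar\jmath$ is an increasing tuple containing $\bar\imath$. By density, any increasing $\bar\imath'$ from $J$ of the same length occupies the same positions in some increasing $\bar\jmath'$. The implication persists for $\bar\jmath'$ by indiscernibility over $C$, and its premise holds of $b'$ by assumption. So $\varphi(b';a_{\bar\imath'})$ holds, which proves the Claim.

\emph{NIP.} Let $\lambda=|\tilde T|^+$, and let $(a_i)$ be an indiscernible sequence of finite tuples indexed by $\lambda\times\Q$ with the lexicographic order. Let $b$ be an element. It suffices to show that some end segment of the sequence is indiscernible over $b$. Take $(b_\alpha)$ for the set $A$ of all $a_i$. For $\beta<\lambda$ put $J_\beta=[\beta,\lambda)\times\Q$ and $C_\beta=\{a_i:i\notin J_\beta\}$.

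We show by induction on $\alpha\leq\rho+1$ that $(a_i)_{i\in J_\beta}$ is indiscernible over $C_\beta b_{<\alpha}$ for all large $\beta$. Limit steps hold since $\rho$ is countable. For the successor step, take $\beta$ large for $\alpha$, with the countable set that controls $b_\alpha$ contained in $C_\beta b_{<\alpha}$. Let $\theta\in\Delta$ and let $g$ be definable over $C_\beta b_{<\alpha}$. The truth value of $\theta(b_\alpha;g(a_{\bar\jmath}))$ is constant for increasing $\bar\jmath$ in some end segment. Otherwise, tuples $\bar\jmath_0<\bar\jmath_1<\cdots$ would give an indiscernible sequence on which $\theta$ alternates. There are at most $|\tilde T|$ pairs $(\theta,g)$, so one end segment works for all of them. Repeating this $\omega$ times and taking the supremum gives $\beta'$ such that the Claim applies with $J=J_{\beta'}$ and $C=C_{\beta'}b_{<\alpha}$.

\emph{Distality.} Let $I$ be $\aleph_1$-saturated, let $(a_i)_{i\in I}$ be indiscernible, and let $(a_i)_{i\neq0}$ be indiscernible over the element $b$. Take $(b_\alpha)$ for $A=\{a_i:i\neq0\}$. The definitions of the $b_\alpha$ and the countable sets controlling them involve countably many nonzero indices. Choose an open interval $J\ni0$ that avoids these indices, and put $C=\{a_i:i\notin J\}$. Then $(a_i)_{i\in J\setminus\{0\}}$ is indiscernible over $Cb$, hence over $Cb_{\leq\rho}$.

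We show by induction that $(a_i)_{i\in J}$ is indiscernible over $Cb_{<\alpha}$. Only the successor step needs an argument. Let $\theta\in\Delta$ and let $g$ be definable over $Cb_{<\alpha}$. The truth value of $\theta(b_\alpha;g(a_{\bar\jmath}))$ is constant on increasing tuples from $J\setminus\{0\}$. If $0$ occurs in $\bar\jmath$, let that entry vary in a small interval around $0$. The resulting sequence of values of $g$ is indiscernible, and it is indiscernible over $b_\alpha$ once the term at $0$ is omitted. As $\theta$ is distal, the truth value at $0$ is the same. So the Claim applies.

Thus $(a_i)_{i\in J}$ is indiscernible over $Cb$. It follows that $(a_i)_{i\in I}$ is indiscernible over $b$.
\end{proof}

\begin{thm}\label{thm:pres}
If $T'$ is NIP, so is $T^*$. If $T'$ is distal, so is $T^*$.
\end{thm}
\begin{proof}
We first treat $T_0$. Let $\Delta$ consist of the $\Cal L'$-formulas, the formulas $\theta(y;z)$ all of whose instances define initial segments of $M$, $\Gamma$ or $V$, and their negations. An indiscernible sequence of initial segments is monotone under inclusion. So formulas of the second kind are NIP and distal. The $\Cal L'$-formulas inherit the relevant property from $T'$.

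By Lemma \ref{lem:simple} and Corollary \ref{cor:base}, the type of a simple element is implied by its data. These data consist of $\Delta$-formulas, apart from the single equation $\pi(y)=\pi(b)$ in Case (II). For Case (IV), note that the set given by $y>w$ and $v(y-w)=\gamma$ is the difference of the initial segments
\[
\{y:y\leq w\text{ or }v(y-w)\leq\gamma\}\quad\text{and}\quad\{y:y\leq w\text{ or }v(y-w)<\gamma\},
\]
and similarly for $y<w$. So simple elements are $\Delta$-controlled. Lemmas \ref{lem:chain} and \ref{lem:crit} show that $T_0$ inherits NIP and distality from $T'$.

We now apply Lemma \ref{lem:crit} to $T^*$, with $\Delta$ the set of all $\Cal L_0$-formulas. Let $A$ be small and $b$ an element. We may replace $A$ by the closed substructure it generates. Put $B_0=A\langle b\rangle$ and $B_{k+1}=B_k\langle de_k\rangle$, where $e_k$ is a basis of $R_{B_k}$ over $R_A$. By (R2), Corollary \ref{cor:base}(2) and induction, each $e_k$ is countable. By (T5) we have $d(R_{B_k})\subseteq B_{k+1}$. So $B=\bigcup_kB_k$ is closed, and $R_B$ has a countable basis $e$ over $R_A$.

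By Lemma \ref{lem:commute} and Proposition \ref{prop:qe}, $\tp_{\Cal L^*}(b,e,de|A)$ is implied by $\tp_{\Cal L_0}(b,e,de|A)$ and the parameter-free equations saying that the third block is $d$ of the second. Hence $(b,e,de)$ is $\Delta$-controlled over $A$, and Lemma \ref{lem:crit} applies with $\rho=0$.
\end{proof}

\noindent Theorem A is now proved.

\section{Defining a model of $T'$}

\subsection{Uniform finiteness}

\begin{proof}[Proof of Theorem D]
By \cite[Theorem A]{DMS}, a definably complete expansion of a densely ordered group that eliminates $\exists^\infty$ has o-minimal open core. Conversely, suppose that an expansion of $(\R,<,+)$ does not eliminate $\exists^\infty$. A subset of $\R$ is finite if and only if it is closed, bounded and discrete. So there is a definable family $\Cal F$ of finite subsets of $\R$ whose sizes are unbounded. We will define an infinite discrete set $D\subseteq\R$. Its closure then witnesses that the open core is not o-minimal.

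We always discard sets with fewer than two points. Let $\dist$ be the Hausdorff distance, and let $g(X)$ be the least distance between two points of $X$. Both are definable. Matching each point with a nearest point of the other set shows that
\begin{equation}\label{eq:card}\tag{$\dagger$}
\dist(X,Y)<\tfrac12\min\{g(X),g(Y)\}\ \Longrightarrow\ |X|=|Y|.
\end{equation}
Let $f:\Cal F\to\R$ and $\delta>0$. Call $t$ a \emph{$\delta$-minimum} of $f$ if for every $\eta>0$ there is $X\in\Cal F$, a \emph{witness}, such that $f(X)<t+\eta$ and $f(Y)\geq t$ for all $Y\in\Cal F$ with $\dist(X,Y)<\delta$. Given finitely many $\delta$-minima, take $\eta$ smaller than all their differences. Their witnesses are then at pairwise distance at least $\delta$. The finite subsets of a bounded interval form a totally bounded space. So only finitely many $\delta$-minima can have all their witnesses, for $\eta\leq1$, inside a given bounded interval.

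\noindent\textbf{Case I:} the sets $X\cap[a,a+1]$ with $X\in\Cal F$ and $a\in\R$ have unbounded sizes. Passing to their translates, we may assume that all members of $\Cal F$ lie in $[0,1]$. Put
\[
D=\{t>0:-t\text{ is a $(t/4)$-minimum of }-g\}.
\]
If $t\in D$ and $t\geq s>0$, then $-t$ is an $(s/4)$-minimum. So $D\cap[s,\infty)$ is finite for all $s>0$, and $D$ is discrete. For each size $n$ occurring in $\Cal F$, let $t_n$ be the supremum of $g$ on the members of size $n$. Then $0<t_n\leq1/(n-1)$. Given $\eta>0$, take $X$ of size $n$ with $g(X)>\max\{t_n-\eta,t_n/2\}$. If $\dist(X,Y)<t_n/4$ and $g(Y)>t_n$, then $|Y|=n$ by \eqref{eq:card}, which is absurd. Thus $t_n\in D$, and $D$ is infinite.

\noindent\textbf{Case II:} those sizes are bounded by some $k$. Among any $k+1$ consecutive points of $X\in\Cal F$ there is a gap larger than $1/k$. Keep only those $x\in X$ with $X\cap(x,x+1/k)=\emptyset$, and translate the result so that its minimum is $0$. The sizes remain unbounded, and now $g\geq1/k$. Let $D$ be the set of $(1/2k)$-minima of the function $X\mapsto\max X$. For $\eta\leq1$, witnesses for $t$ lie in $[0,t+1]$. So bounded subsets of $D$ are finite. For each size $n$ that occurs, the infimum of $\max X$ over the members of size $n$ is at least $(n-1)/k$, and it belongs to $D$ by \eqref{eq:card}. So $D$ is infinite and discrete.
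\end{proof}

\subsection{The generic fusion}
Let $T$ be as in Theorem A. Let $T'$ be complete, have infinite models, and eliminate $\exists^\infty$. We may assume that $T$ and $T'$ have quantifier elimination in disjoint relational languages $\Cal L$ and $\Cal L'$.

\begin{fact}[Winkler \cite{Wi}; see also \cite{KTW}]
The union of two model complete theories in disjoint languages, each of which has only infinite models and eliminates $\exists^\infty$, has a model companion.
\end{fact}

\noindent Winkler's related construction of Skolem functions was shown to preserve open cores in \cite{BCH}. Here a direct argument is available.

A \textbf{hyperplane} is a subset of $M^n$ given by $x_i=c$, or by $x_i=x_j$ with $i\neq j$. A set is \textbf{large} if finitely many hyperplanes do not cover it. A model of $T\cup T'$ is \textbf{generic} if, for all $n\geq1$, every large $\Cal L$-definable subset of $M^n$ meets every large $\Cal L'$-definable subset of $M^n$.

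The generic models are exactly the existentially closed ones, that is, the models of the model companion. Indeed, a tuple of distinct new elements in an extension of $M$ satisfies only those $\Cal L$- and $\Cal L'$-formulas over $M$ that define large sets. Hence generic models are existentially closed. Conversely, each of two large sets contains a tuple of distinct new elements in an elementary extension of the corresponding reduct. Take both extensions of the same cardinality greater than $|M|$, and identify them over $M$ so that the two tuples coincide. If $M$ is existentially closed, the two sets therefore meet in $M$.

\begin{lem}\label{lem:flat}
Let $X\subseteq M^n$ be $\Cal L$-definable. There is a finite union $H$ of hyperplanes such that every nonempty relatively open subset of $X\setminus H$ is large. If $(M,<)=(\R,<)$ and $X$ is large, then fewer than $\cc$ hyperplanes do not cover $X$.
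\end{lem}
\begin{proof}
The points of $X$ near which $x_i$ is constant on $X$ form a finite union of cells. On each of these cells $x_i$ is constant, by definable connectedness. Let $H$ consist of the finitely many hyperplanes $x_i=c$ obtained in this way and all hyperplanes $x_i=x_j$. Every hyperplane meets $Y=X\setminus H$ in a relatively closed set with empty relative interior. This gives the first claim.

If $X$ is large, then $Y\neq\emptyset$, and each hyperplane meets $Y$ in dimension less than $\dim Y$. Over $\R$, pass to a countable reduct that defines $X$. Given fewer than $\cc$ hyperplanes, choose a point of $Y$ of rank $\dim Y$ over all the parameters involved. It lies on none of them.
\end{proof}

\begin{prop}\label{prop:fusion}
The open core of a generic model of $T\cup T'$ is its $\Cal L$-reduct.
\end{prop}
\begin{proof}
We show that the closure of every definable set is $\Cal L$-definable. By model completeness, a definable set is a finite union of coordinate projections of sets $X\cap X'$, with $X$ being $\Cal L$-definable and $X'$ being $\Cal L'$-definable. As $\cl(p(Z))=\cl(p(\cl Z))$ for a projection $p$, it suffices to treat $X\cap X'\subseteq M^n$.

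We use induction on $n$. A hyperplane is closed, and it is identified with $M^{n-1}$ by a homeomorphism definable in both languages. So the induction hypothesis handles the part of $X\cap X'$ inside any finite union of hyperplanes. In particular we are done if $X'$ is not large. Otherwise take $H$ from Lemma \ref{lem:flat}. By genericity $X'$ meets the intersection of $X\setminus H$ with any open box, provided that this intersection is nonempty. Hence $\cl(X\cap X')=\cl(X\setminus H)\cup\cl(X\cap X'\cap H)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If a structure eliminates $\exists^\infty$, so does every structure defined in it. Thus necessity in (2) follows from Theorem D. For (1), if the extension does not eliminate $\exists^\infty$, then by compactness one of its models defines an infinite closed discrete subset of $M$. That model does not have o-minimal open core.

For sufficiency we may assume that $T'$ has infinite models. In (1), take any completion of the model companion and apply Proposition \ref{prop:fusion}.

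In (2), every set definable in $\Cal R$ is Borel, so there are at most $\cc$ of them. Build an elementary chain $(N_k)_{k<\omega}$ of models of $T'$ of cardinality $\cc$ such that every large set defined over $N_k$ contains, in $N_{k+1}$, $\cc$ pairwise disjoint tuples with distinct coordinates. In the union $N$, no large definable set is covered by fewer than $\cc$ hyperplanes.

List in order type $\cc$ the elements of $\R$, the elements of $N$, and the pairs of large definable sets $X\subseteq\R^n$ and $X'\subseteq N^n$. We build a bijection $\R\to N$ by recursion. At each stage we choose tuples in the current $X$ and $X'$ whose coordinates are distinct and unused, and we match them. This is possible by Lemma \ref{lem:flat} and the choice of $N$. We then put the current elements into the domain and the range. Transporting $N$ along the bijection makes $\Cal R$ a generic model, and Proposition \ref{prop:fusion} applies.
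\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of (1)]
Let $S$ be a set of cardinality $\cc$. There are $\cc$ pairs $(X,s)$ with $X\subseteq\R^n$ large and definable in $\Cal R$, and $s\in S^n$. By Lemma \ref{lem:flat} and a recursion as above, there is $\pi:\R\to S$ such that for each of these pairs some $x\in X$ has $\pi(x)=s$. In particular all fibers of $\pi$ are infinite. Let $\Cal N$ be the structure on $\R$ with a predicate for $\pi^{-1}(Z)$ for every $n$ and every $Z\subseteq S^n$.

Every permutation of $\R$ that preserves $\pi$ is an automorphism of $\Cal N$. Suppose $X'$ is definable in $\Cal N$ over a finite set $F$, and contains a tuple $x$ with distinct coordinates outside $F$. Then $X'$ contains every $y$ with distinct coordinates outside $F$ and $\pi(y)=\pi(x)$. For $n=1$ this shows that finite $F$-definable sets lie in $F$, so $\Cal N$ eliminates $\exists^\infty$. Removing finitely many hyperplanes from a large set leaves a large set, so the same observation shows that $(\Cal R,\Cal N)$ is generic. By Proposition \ref{prop:fusion} its open core is $\Cal R$. It interprets $S$ with all relations, and hence every structure of cardinality at most $\cc$.
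\end{proof}

\begin{proof}[Proof of (2)]
In Section \ref{sec:con} choose $M_0\preceq\Cal R$ of cardinality at most $|\Cal L|$. By Proposition \ref{prop:exist}, $\Cal R$ expands to a model of $T^*$ with last sort $\Cal N$. Now apply Theorems \ref{thm:core} and \ref{thm:pres}.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\Cal S$ be an expansion of $\R_{\mathrm{an}}$ that has o-minimal open core but is not o-minimal. Then some definable $X\subseteq\R$ has infinite boundary. This boundary contains an interval, so after an affine change $X$ is dense and co-dense in $(-1,1)$.

We use a classical interpolation technique; compare \cite{Fr}. Choose $a_i,b_j\in[0,1/2]$, for $i,j<\omega$, whose sums $a_i+b_j$ are pairwise distinct. Enumerate these sums as $(c_k)_{k<\omega}$. Whenever $|\varepsilon_k|\leq1/(4\cdot k!)$ for all $k$, the function
\[
f(x)=\sum_k\varepsilon_k\prod_{l<k}(x-c_l)
\]
is entire and maps $[0,1]$ into $(-1,1)$. The value $f(c_k)$ depends only on $\varepsilon_0,\dots,\varepsilon_k$, and it is a nonconstant affine function of $\varepsilon_k$. So we can prescribe, for each $k$ in turn, whether $f(c_k)\in X$. We arrange that $f(a_i+b_j)\in X$ defines the random bipartite graph. Since $f|_{[0,1]}$ is definable in $\R_{\mathrm{an}}$, the structure $\Cal S$ is not NIP.

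For the last assertion, an o-minimal expansion of a field eliminates imaginaries and $\exists^\infty$, while the theory of $(\Z,<)$ does not eliminate $\exists^\infty$.
\end{proof}

\section{Distality and strong dependence}

Recall from \cite[Chapter 4]{Si} that a theory is strongly dependent if and only if, given mutually indiscernible sequences $(I_m)_{m<\omega}$ and a finite tuple $b$, some $I_m$ is indiscernible over $b$.

\begin{proof}[Proof of Theorem E]
Let $G$ be the group and $H$ the independent set, and name their parameters. Let $H_m$ be the set of sums of $m$ elements of $H$, with $H_0=\{0\}$. By distality and compactness there is, for each $m$, a finite set $\Delta_m$ of formulas with the following property. If $(z_t)_{t\in\Q}$ is indiscernible in $G$, $b-z_0\in H_m$, and $b-z_t\notin H_m$ for all $t\neq0$, then $(z_t)_{t\neq0}$ is not $\Delta_m$-indiscernible over $b$.

Take distinct elements $h_{j,t}\in H$, for $j<\omega$ and $t\in\Q$, whose rows $(h_{j,t})_{t\in\Q}$ are mutually indiscernible. Fix $n$ and put $b=\sum_{j<n}h_{j,0}$. We recursively choose distinct $j_0,\dots,j_{n-1}<n$.

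Given $j_0,\dots,j_{m-1}$, let $J$ be the set of remaining indices below $n$, and put $z_t=\sum_{j\in J}h_{j,t}$. Then $b-z_0\in H_m$. For $t\neq0$ the element $b-z_t$ has a negative coefficient with respect to $H$, so it is not in $H_m$. Hence for some $\theta\in\Delta_m$ the truth value of $\theta(b;z_{t_1},\dots,z_{t_r})$ is not constant on increasing tuples of nonzero rationals. By mutual indiscernibility it depends only on how many $t_i$ are negative. So there are $p$ and $t_i$, for $i\neq p$, with $|t_i|\geq2$, such that the truth values for $t_p=-1$ and $t_p=1$ differ.

Pass from $z_{-1}$ to $z_1$ by replacing the summands $h_{j,-1}$ with $h_{j,1}$ one at a time. The truth value changes at some $j_m\in J$. We thus have a formula
\[
\psi_m(b;c_m,h_{j_m,t}):=\theta(b;z_{t_1},\dots,c+h_{j_m,t},\dots,z_{t_r})
\]
whose truth values at $t=-1$ and $t=1$ differ. Here $c_m$ lists $c$ and the $z_{t_i}$ with $i\neq p$, so it is definable from elements $h_{j,t}$ with $|t|\geq1$. By mutual indiscernibility the truth values at $t=-1/2$ and $t=1/2$ also differ.

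The $n$ sequences $(c_m,h_{j_m,t})_{-1<t<1}$ are mutually indiscernible, and $\psi_m$ shows that the $m$-th is not indiscernible over $b$. Each $\psi_m$ belongs to a finite set of formulas that does not depend on $n$. By K\"onig's lemma and compactness, there are infinitely many mutually indiscernible sequences and an element of $G$ over which none of them is indiscernible.
\end{proof}

\noindent The predicate $P$ in \cite{HNW} defines an infinite $\dcl$-independent subset of an o-minimal ordered group. Such a set is $\Z$-linearly independent. So Theorem E applies to every distal expansion of the theories constructed there, as it does to every distal expansion of $(\R,<,+,H)$.

\begin{thebibliography}{99}
\bibitem{AD} M. Aschenbrenner and L. van den Dries, \emph{Closed asymptotic couples}, J. Algebra 225 (2000).
\bibitem{BCH} A. Block Gorman, E. Caulfield and P. Hieronymi, \emph{Pathological examples of structures with o-minimal open core}, arXiv:2101.02651.
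\bibitem{BE} A. Block Gorman and E. Elbaz Saban, \emph{O-minimal open core is not an elementary property}, arXiv:2605.13683.
\bibitem{BH} G. Boxall and P. Hieronymi, \emph{Expansions which introduce no new open sets}, J. Symb. Log. 77 (2012).
\bibitem{DMS} A. Dolich, C. Miller and C. Steinhorn, \emph{Structures having o-minimal open core}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{FK} A. Fornasiero and E. Kaplan, \emph{Generic derivations on o-minimal structures}, arXiv:1905.07298.
\bibitem{Fr} P. Franklin, \emph{Analytic transformations of everywhere dense point sets}, Trans. Amer. Math. Soc. 27 (1925).
\bibitem{GN} A. Gehret and T. Nell, \emph{Hamel spaces and distal expansions}, arXiv:1811.12603.
\bibitem{HN} P. Hieronymi and T. Nell, \emph{Distal and non-distal pairs}, J. Symb. Log. 82 (2017).
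\bibitem{HNW} P. Hieronymi, T. Nell and E. Walsberg, \emph{Wild theories with o-minimal open core}, arXiv:1707.02062.
\bibitem{KTW} A. Kruckman, M. C. Tran and E. Walsberg, \emph{Interpolative fusions I}, arXiv:1811.06108.
\bibitem{MS} C. Miller and P. Speissegger, \emph{Expansions of the real line by open sets: o-minimality and open cores}, Fund. Math. 162 (1999).
\bibitem{PS} Y. Peterzil and S. Starchenko, \emph{A trichotomy theorem for o-minimal structures}, Proc. London Math. Soc. 77 (1998).
\bibitem{Si-distal} P. Simon, \emph{Distal and non-distal NIP theories}, Ann. Pure Appl. Logic 164 (2013).
\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.
\bibitem{Wi} P. Winkler, \emph{Model-completeness and Skolem expansions}, in Model theory and algebra, Lecture Notes in Math. 498, Springer, 1975.
\end{thebibliography}

\end{document}
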